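\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[A short proof of abnormality of ODE trajectories]{A short proof that ODE trajectories lift to abnormal curves in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, abnormal curves, Goh condition, first integrals}
\subjclass[2020]{53C17, 22E25, 37N35}

\begin{document}

\begin{abstract}
We give a short proof of Hakavuori's theorem that the horizontal trajectories of a polynomial ODE become abnormal when lifted to a suitable Carnot group. The abnormal covector is the differential of a primitive of the square of a first integral. For an ODE of degree $d$, step $2d+3$ suffices in every rank $r\geq2$. The same argument gives Goh conditions of any prescribed order and abnormal lifts of concatenations.
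\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a Carnot group, that is, a connected and simply connected Lie group with a graded Lie algebra $\g=\g^{[1]}\oplus\dots\oplus\g^{[\sigma]}$ generated by $\g^{[1]}$. Its \emph{step} is the number $\sigma$ of nonzero layers and its \emph{rank} is $r=\dim\g^{[1]}$. Fix a basis $X_1,\dots,X_r$ of $\g^{[1]}$ and regard the elements of $\g$ as left-invariant vector fields. A locally absolutely continuous curve $\gamma$ in $G$ is \emph{horizontal} with \emph{control} $u$ if
\[
\dot\gamma(t)=\sum_{i=1}^r u_i(t)X_i(\gamma(t))\quad\text{for almost every }t.
\]
The endpoint map sends $u\in L^2([0,1];\RR^r)$ to the final point of the curve that leaves the identity $e$ with control $u$. The curves whose controls are critical points of this map are called \emph{abnormal}.

Abnormal curves are the source of the regularity problem and of the Sard problem in sub-Riemannian geometry, see \cite[Chapter~10]{Mon02}. It is now known that they can be length-minimizing without being smooth \cite{CJM+25}, \cite{CLN26}, and that for a smooth distribution the abnormal curves from one point can fill the whole manifold \cite{LRT26}. In low rank and step, positive results on both problems were obtained by studying ODEs that abnormal curves have to satisfy \cite{BCJPS20}, \cite{BV20}.

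Hakavuori \cite[Theorems~1.1 and~4.1]{Hak} showed that once the step is allowed to grow, the trajectories of every polynomial ODE occur. The purpose of this paper is to give a short proof of his theorem, with an explicit step. Write $F_{r,s}$ for the free Carnot group of rank $r$ and step $s$. The \emph{horizontal components} of a vector field are its coefficients along $X_1,\dots,X_r$ in a left-invariant frame adapted to the layers. Degrees of polynomials are weighted by the layers.

\begin{theorem}\label{thm-ode}
Suppose that $G$ is a Carnot group of rank $r\geq2$ and step $\sigma$, and that $P$ is a polynomial vector field on $G$ with horizontal components of degree at most $d$. Set $s=\max(\sigma,2d+3)$. Then every horizontal trajectory of $\dot x=P(x)$ lifts, along the surjective Carnot group homomorphism $F_{r,s}\to G$, to an abnormal curve.
\end{theorem}

Rank one has to be excluded, as it is in \cite[Theorem~4.1]{Hak}, because $\RR$ has no abnormal curves. Theorem~\ref{thm-ode-precise} below removes the dependence on $\sigma$ and includes the Goh condition and its higher order versions. The existence of a bound independent of the rank was suggested on computational evidence in \cite[Remark~5.2]{Hak}. For comparison, when $r=3$ and $d=1,2,3$, the bounds proved there are $89$, $724$ and $6034$, while $2d+3$ equals $5$, $7$ and $9$.

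We also recover \cite[Theorem~1.2]{Hak}, again with an explicit step.

\begin{theorem}\label{thm-concatenation}
In a Carnot group of rank $r\geq2$ and step $\sigma$, the concatenation of any two abnormal curves lifts to an abnormal curve in $F_{r,4\sigma-3}$.
\end{theorem}

The proof in \cite{Hak}, which is the only earlier one we know, has two parts. The first constructs a polynomial first integral $Q$ of the ODE in a free Carnot group. We keep this idea. The second and much longer part finds a covector whose abnormal polynomials in some layer are all divisible by $Q$. It uses Hall bases, an auxiliary quotient algebra and a dimension count with Poincar\'e series. We replace this part by a formula: solve
\[
X_1H=Q^2,\qquad X_2H=\dots=X_rH=0,
\]
and take $dH$ as the covector.

Integrating a square to produce an abnormal curve is an old device in examples, beginning with the Martinet distribution and the example of Liu and Sussmann \cite{LS95}. Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo \cite{CJM+25} apply it to a plane algebraic curve. Closest to our construction is the example of Cavallucci, Le Donne and Nicolussi Golo \cite{CLN26}. They square a polynomial on the Heisenberg group that is a first integral of a particular linear ODE, and arrive at a Carnot group of step five. For a general $Q$ one must also make sure that the covector is not zero. We do so by choosing $Q$ of minimal degree and computing one bracket.

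\subsection{Structure of the paper}
Section~\ref{sec-polynomials} fixes conventions and shows that polynomials on free Carnot groups have primitives. Section~\ref{sec-covector} constructs the covector. The main theorems are deduced in Section~\ref{sec-proofs}, and Section~\ref{sec-examples} revisits the examples of \cite{Hak}.

\section{Abnormal curves and polynomials}\label{sec-polynomials}

\subsection{Abnormal curves}
We use the standard criterion \cite[Corollary~2.14]{LMOPV16}: a horizontal curve $\gamma\colon[0,1]\to G$ is abnormal if and only if some nonzero $\lambda\in\g^*$ annihilates $\Ad_{\gamma(t)}\g^{[1]}$ for all $t$. It is the case $m=1$ of the next definition, which we adopt for curves on arbitrary intervals.

\begin{definition}
A horizontal curve $\gamma\colon I\to G$ is \emph{$m$-abnormal} if there is a nonzero $\lambda\in\g^*$ such that
\[
\lambda(\Ad_{\gamma(t)}X)=0\quad\text{for all }t\in I\text{ and }X\in\g^{[1]}\oplus\dots\oplus\g^{[m]}.
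\]
\end{definition}

The case $m=2$ is the Goh condition, and the case $m=3$ implies the third order condition of \cite{BMP20}. The property is invariant under left translation by any $g\in G$, since $\lambda$ may be replaced by $\lambda\circ\Ad_{g^{-1}}$.

If $G$ has rank $r$ and step at most $s$, then matching the generators defines a surjective Carnot group homomorphism $\pi\colon F_{r,s}\to G$. We denote the generators by $X_1,\dots,X_r$ in both groups. A \emph{lift} of a horizontal curve $x$ in $G$ is a horizontal curve $\gamma$ with $\pi\circ\gamma=x$. Lifts are obtained by following the control of $x$ from any point of a fiber $\pi^{-1}(x(t_0))$.

\subsection{Primitives of polynomials}
A function $f\colon G\to\RR$ is a \emph{polynomial} if $f\circ\exp$ is one. Its degree is computed by giving weight $k$ to the linear coordinates on $\g^{[k]}$. Each of the fields $X_1,\dots,X_r$ maps polynomials to polynomials and lowers the degree by at least one, see \cite[Chapter~1]{FS82}. Since these fields generate $\g$, only constants are annihilated by all of them. Composition with $\pi$ preserves degrees, because in exponential coordinates $\pi$ is a linear surjection that respects the layers.

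The following lemma is a version of \cite[Lemma~3.1]{Hak}. We prove it directly, using the functions that correspond to Chen's iterated integrals \cite{Che57}.

\begin{lemma}\label{lem-primitive}
Let $0\leq k<s$ and let $f_1,\dots,f_r$ be polynomials on $F_{r,s}$ of degree at most $k$. Then there is a polynomial $f$ of degree at most $k+1$ with $X_if=f_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $A$ be the free unital associative algebra on $a_1,\dots,a_r$, modulo products of more than $s$ generators. It has the basis $a_w=a_{i_1}\cdots a_{i_n}$, indexed by the words $w=i_1\dots i_n$ of length $|w|=n\leq s$. By freeness, $X_i\mapsto a_i$ extends to a Lie algebra homomorphism $\iota$ from the Lie algebra of $F_{r,s}$ to $A$. The corresponding group homomorphism is $S(\exp X)=e^{\iota(X)}$.

Write $S=\sum_wS_wa_w$. Then $S_\emptyset=1$. Each $S_w$ is a polynomial of degree at most $|w|$, since $\iota$ maps the $n$th layer to combinations of words of length $n$. Differentiating $S(g\exp(\tau X_i))=S(g)e^{\tau a_i}$ at $\tau=0$ gives $X_iS=Sa_i$, and hence
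\[
X_iS_{wj}=\delta_{ij}S_w\quad\text{for }|w|<s.
\]
Let $V_k$ be the span of the $S_w$ with $|w|\leq k$. If $f_i=\sum_wc_{i,w}S_w\in V_k$ for each $i$, then $f=\sum_{j,w}c_{j,w}S_{wj}\in V_{k+1}$ solves the equations.

It remains to see that $V_k$ contains all polynomials of degree at most $k$. This is clear for $k=0$. Suppose it holds for some $k<s$, and let $\deg h\leq k+1$. Then each $X_ih$ is in $V_k$, so the formula above gives $f\in V_{k+1}$ with $X_if=X_ih$ for all $i$. Thus $h-f$ is constant, and $h\in V_{k+1}$.
\end{proof}

\section{Abnormality of curves in algebraic sets}\label{sec-covector}

For Theorems~\ref{thm-ode} and~\ref{thm-concatenation}, only the case $m=2$ of the following proposition is needed.

\begin{proposition}\label{prop-covector}
Let $r,m\geq2$ and let $\gamma$ be a horizontal curve in $F_{r,s}$. If a nonzero polynomial of degree at most $q$ vanishes along $\gamma$ and $s\geq mq+1$, then $\gamma$ is $m$-abnormal.
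\end{proposition}

\begin{proof}
Among the nonzero polynomials vanishing along $\gamma$, let $Q$ have minimal degree. It is not constant, so after renumbering the generators $X_2Q$ is a nonzero polynomial of smaller degree. By minimality, $X_2Q(\gamma(t_0))\neq0$ for some $t_0$. Since $\deg Q^m\leq mq<s$, Lemma~\ref{lem-primitive} provides a polynomial $H$ with
\begin{equation}\label{eq-H}
X_1H=Q^m,\qquad X_2H=\dots=X_rH=0.
\end{equation}

Let $\f$ be the Lie algebra of $F_{r,s}$, and denote by $Z^R$ the right-invariant vector field determined by $Z\in\f$. Right-invariant fields commute with left-invariant ones, so for almost every $t$
\[
\frac{d}{dt}(Z^RH)(\gamma(t))=\sum_{i=1}^ru_i(t)(Z^RX_iH)(\gamma(t))=u_1(t)\,(mQ^{m-1}Z^RQ)(\gamma(t))=0.
\]
Therefore $\lambda(Z):=(Z^RH)(\gamma(t))$ defines a covector $\lambda\in\f^*$ that does not depend on $t$. The fields $X$ and $(\Ad_gX)^R$ agree at the point $g$, so
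\begin{equation}\label{eq-lambda}
\lambda(\Ad_{\gamma(t)}X)=(XH)(\gamma(t))\quad\text{for all }X\in\f\text{ and all }t.
\end{equation}

If $X\in\f^{[k]}$ with $k\leq m$, then by \eqref{eq-H} the polynomial $XH$ is a linear combination of derivatives $X_{i_1}\cdots X_{i_{k-1}}(Q^m)$. By the Leibniz rule these are divisible by $Q$, so \eqref{eq-lambda} vanishes.

Finally, $X_2H=0$ implies that $[X_2,X]H=X_2(XH)$ for every $X\in\f$. Hence $Y=\ad_{X_2}^mX_1$ satisfies $YH=X_2^m(Q^m)$, which equals $m!\,(X_2Q)^m$ up to a multiple of $Q$. By \eqref{eq-lambda},
\[
\lambda(\Ad_{\gamma(t_0)}Y)=m!\,\big(X_2Q(\gamma(t_0))\big)^m\neq0,
\]
so $\lambda\neq0$.
\end{proof}

The constancy of $\lambda$ is an instance of the conservation of the right-trivialized covector along an extremal, discussed in \cite[Section~2]{LMOPV16}.

\begin{remark}\label{rem-explicit}
Minimality was used only to find $t_0$, so any $Q$ of degree at most $q$ with $Q\circ\gamma\equiv0$ and $X_2Q\circ\gamma\not\equiv0$ will do. If $e$ lies in the closure of $\gamma$, then $\lambda=dH_e$ by continuity. In that case the same covector serves for all horizontal curves in $\{Q=0\}$ that have $e$ in their closure.
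\end{remark}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Trajectories of ODEs}
Theorem~\ref{thm-ode} follows by taking $m=2$ in the next statement, whose step does not depend on $G$.

\begin{theorem}\label{thm-ode-precise}
Let $r,m\geq2$, $d\geq0$ and $s\geq m(d+1)+1$. Suppose that $P$ is a polynomial vector field on a Carnot group $G$ of rank $r$, with horizontal components $P_1,\dots,P_r$ of degree at most $d$. If $x$ is a horizontal trajectory of $\dot x=P(x)$, then every horizontal curve $\gamma$ in $F_{r,s}$ with the same control as $x$ is $m$-abnormal.
\end{theorem}

\begin{proof}
The control of $x$ is $u_i=P_i\circ x$, and this is the only property of $x$ we use. The polynomials $P_1,\dots,P_r$ do not involve coordinates of weight greater than $s$, so the property persists in the quotient of $G$ by the layers above $s$. We may thus assume that $G$ has step at most $s$ and, after left translating $\gamma$, that $\pi\circ\gamma=x$.

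Define polynomials on $F_{r,s}$ by
\[
(Q_1,\dots,Q_r)=
\begin{cases}
(P_2\circ\pi,\,-P_1\circ\pi,\,0,\dots,0)&\text{if }P_1\not\equiv0,\\
(1,0,\dots,0)&\text{if }P_1\equiv0.
\end{cases}
\]
By Lemma~\ref{lem-primitive} there is a polynomial $Q$ of degree at most $d+1$ with $X_iQ=Q_i$. It is not constant, because some $Q_i$ is nonzero. In both cases
\[
\frac{d}{dt}Q(\gamma(t))=\sum_{i=1}^rP_i(x(t))\,Q_i(\gamma(t))=0,
\]
so $Q$ has a constant value $c$ along $\gamma$. Apply Proposition~\ref{prop-covector} to the nonzero polynomial $Q-c$, with $q=d+1$.
\end{proof}

\subsection{Concatenations}
Abnormal curves lie in proper algebraic sets \cite{LLMV13}. As in \cite{Hak}, we multiply the equations of the two curves.

\begin{proof}[Proof of Theorem~\ref{thm-concatenation}]
Let $\alpha$ be an abnormal curve in the given group $G$, with covector $\lambda$. For $X\in\g^{[1]}$ the function $g\mapsto\lambda(\Ad_gX)$ vanishes along $\alpha$. By the formula $\Ad_{\exp Y}=e^{\ad_Y}$, it is a polynomial of degree at most $\sigma-1$. It is nonzero for some $X\in\g^{[1]}$, because the vectors $\Ad_gX$ span an ideal containing $\g^{[1]}$, which must be all of $\g$.

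Let $\beta$ be a second abnormal curve, left translated to begin where $\alpha$ ends. It is still abnormal, so it too lies in the zero set of a nonzero polynomial of degree at most $\sigma-1$. The product of the two polynomials, composed with $\pi$, is nonzero and vanishes along any lift of the concatenation. Apply Proposition~\ref{prop-covector} with $m=2$ and $q=2\sigma-2$.
\end{proof}

\begin{remark}
In the same way, a concatenation of $n$ abnormal curves has an $m$-abnormal lift in step $mn(\sigma-1)+1$ for every $m\geq2$. The first paragraph of the proof also gives a converse to Proposition~\ref{prop-covector}. Thus in rank $r\geq2$, a horizontal curve has an abnormal lift to some free Carnot group if and only if it has a lift contained in a proper algebraic subset of some free Carnot group.
\end{remark}

\section{Examples}\label{sec-examples}

In this section $X_{i_1\dots i_k}$ denotes the bracket $[X_{i_1},[\dots,[X_{i_{k-1}},X_{i_k}]\dots]]$, and $x_1,x_2$ are the horizontal coordinates.

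\subsection{A logarithmic spiral (rank 2, step 5)}
The curve $e^{-t}(\cos t,\sin t)$, $t\geq0$, solves
\[
\dot x_1=-x_1-x_2,\qquad\dot x_2=x_1-x_2.
\]
An abnormal lift in step $7$ is computed in \cite[Section~5.1]{Hak}. Theorem~\ref{thm-ode} gives one in step $5$, and its covector can be found by hand.

The spiral has finite length, so it has a lift to $F_{2,5}$ converging to $e$. This lift lies in $\{Q=0\}$, where $X_1Q=x_1-x_2$, $X_2Q=x_1+x_2$ and $Q(e)=0$. We have $X_{12}Q=2$, and longer brackets annihilate $Q$. For $m=2$, equation \eqref{eq-H} yields
\begin{align*}
X_{12}H&=-2(x_1+x_2)Q, & X_{1112}H&=-10x_1+6x_2,\\
X_{112}H&=-2(x_1^2-x_2^2)-6Q, & X_{2112}H&=-6x_1-2x_2,\\
X_{212}H&=-2(x_1+x_2)^2-2Q, & X_{2212}H&=-6x_1-6x_2.
\end{align*}
By Remark~\ref{rem-explicit}, $-\frac12dH_e$ is an abnormal covector. It vanishes on the first four layers, and it takes the values $5,-3,1,3,6,2$ on the basis
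\[
X_{11112},\quad X_{21112},\quad X_{22112},\quad X_{22212},\quad[X_{12},X_{112}],\quad[X_{12},X_{212}]
\]
of the fifth.

No smaller step is possible, so the bound $2d+3$ is sharp for $r=2$ and $d=1$. Indeed, let $\gamma$ be a lift of the spiral to $F_{2,s}$ with $s\leq4$, and suppose that $\lambda(\Ad_{\gamma(t)}X_i)\equiv0$ for $i=1,2$. The control never vanishes, so differentiating in $t$ shows that $R(g)=\lambda(\Ad_gX_{12})$ vanishes along $\gamma$. For $s\leq4$ the derived algebra is abelian, so $R$ is a polynomial in $x_1$ and $x_2$ alone. The spiral meets every line through the origin in infinitely many points, which forces $R=0$. Hence $\lambda$ annihilates the ideal generated by $X_{12}$, which is the derived algebra. Then also $\lambda(X_i)=\lambda(\Ad_{\gamma(t)}X_i)=0$, and $\lambda=0$.

\subsection{Two quadratic systems (ranks 2 and 3, step 7)}
The Lorenz system is a quadratic ODE in $\RR^3$, so by Theorem~\ref{thm-ode} all its trajectories lift to abnormal curves in $F_{3,7}$.

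The circles of the Hawaiian earring, with their common point removed, are orbits of the complex equation $\dot z=z^2$. Let $Q$ be a cubic polynomial on $F_{2,7}$ with $X_1Q=2x_1x_2$ and $X_2Q=x_2^2-x_1^2$. It is constant along any lift of each circle, and hence along any lift of a curve that runs through the circles one after another. By Proposition~\ref{prop-covector}, such a lift is abnormal.

For both systems, covectors in step $13$ were found by computer in \cite[Sections~5.3 and~5.4]{Hak}. The method used there asks for $m$-abnormality with $m=d+2$. For that value of $m$, Theorem~\ref{thm-ode-precise} gives the step $(d+1)(d+2)+1$. This equals $7$ for linear and $13$ for quadratic systems, which are the steps observed in \cite[Remark~5.2]{Hak}.

\end{document}
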